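\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ji}{\langle}
\newcommand{\jd}{\rangle}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Weighted persistence for the DGBO equation]{A short proof of
persistence in weighted Sobolev spaces for the dispersion generalized
Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fonseca, Linares and Ponce on
the persistence of polynomial decay for the dispersion generalized
Benjamin-Ono equation. The dispersion is written as an operator of finite
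range plus a convolution with an explicit power. One energy estimate then
covers all the weights, with no commutator theorem and no interpolation. It
also gives the first two terms of the solution at spatial infinity, from
which the unique continuation theorems of the same authors can be read off.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{DGBO}
\begin{cases}
\partial_t u+D^{1+a}\partial_x u+u\partial_x u=0,\qquad t,x\in\R,\quad 0<a<1,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $D^q$ is the Fourier multiplier with symbol $|\xi|^q$. This is the
dispersion generalized Benjamin-Ono (DGBO) equation. Its limiting cases $a=0$
and $a=1$ are the Benjamin-Ono (BO) and Korteweg-de Vries (KdV) equations.
Each real $u_0\in H^s(\R)$, $s\ge(1+a)/2$, gives rise to a global solution
$u\in C(\R:H^s(\R))$, see \cite{HIKK} and \cite{MoVe}.

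Spatial decay is measured in the spaces
\[
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad
\dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
\]
Smooth solutions of the KdV equation retain any polynomial decay \cite{Ka}.
Iorio \cite{Io1}, \cite{Io2} discovered that this fails for the BO equation,
and the exact thresholds were found in \cite{FoPo}. For the DGBO equation the
basic result is due to Fonseca, Linares and Ponce. In its statement
$\lceil r\rceil$ is the least integer not smaller than $r$.

\begin{TA}[{\cite[Theorem 1.1]{FLP}}]
Let $a\in(0,1)$, $r>0$ and $s\ge(1+a)\lceil r\rceil$, and let $u$ be the
solution of \eqref{DGBO}.
\begin{enumerate}
\item[(a)] If $r<5/2+a$ and $u_0\in Z_{s,r}$, then $u\in C([-T,T]:Z_{s,r})$.
\item[(b)] If $5/2+a\le r<7/2+a$ and $u_0\in\dot Z_{s,r}$, then
$u\in C([-T,T]:\dot Z_{s,r})$.
\end{enumerate}
\end{TA}

Theorems 1.2--1.5 of \cite{FLP} concern unique continuation, and they show
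that neither threshold can be raised.

The proof of Theorem A in \cite{FLP} climbs through successive ranges of $r$.
It uses the Calder\'on-type commutator estimates of \cite{DaMcPo}, Stein's
characterization of fractional Sobolev spaces, and a weighted interpolation
inequality. The unique continuation results require a separate study of up to
four $\xi$-derivatives of Duhamel's formula. For related results see
\cite{Cu} and \cite{Ri}.

Cunha and Ria\~no \cite{CuRi} gave a proof in all dimensions. They use
commutator estimates for $r<1$, and then iterate on the size of the weight by
means of weighted bounds for the linear group. For $r\ge1$ they need
$s\ge(1+a)r+1$. More recently, the hypothesis of Theorem A was relaxed to
$s\ge(1+a)\max\{r,1\}$ in \cite{FRR}, and to $s\ge(1+a)r$ with $r\ge1/2$ in
\cite{FLMPRR}. Both works also lower the regularity needed for unique
continuation. As described by its authors, the approach of \cite{FLMPRR}
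combines weighted energy estimates, commutator expansions and
pseudo-differential calculus.

The purpose of this note is to prove these persistence and unique continuation
results from Taylor's formula, Plancherel's theorem, Young's inequality and
Gronwall's lemma. Throughout, $I$ is a compact interval containing $0$. A
\emph{solution} is any real $u\in C(I:H^s(\R))$, $s>1/2$, that satisfies
\eqref{DGBO} in the sense of distributions, with
$u\partial_xu=\partial_x(u^2)/2$. No estimate from the well-posedness theory
will be used. Our condition on the indices is
\begin{equation}\label{sr}
r>0,\qquad s\ge(1+a)\max\{r,1/2\}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{sr}, and let $u\in C(I:H^s(\R))$ be a solution.
\begin{enumerate}
\item[(a)] If $r<5/2+a$ and $u_0\in Z_{s,r}$, then $u\in C(I:Z_{s,r})$.
\item[(b)] If $5/2+a\le r<7/2+a$ and $u_0\in\dot Z_{s,r}$, then
$u\in C(I:\dot Z_{s,r})$.
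\end{enumerate}
\end{theorem}

Part (b) is a special case of the following description of $u$ for large
$|x|$.

\begin{theorem}\label{tail}
Assume \eqref{sr} with $5/2+a\le r<9/2+a$. Let $u\in C(I:H^s(\R))$ be a
solution with $u_0\in Z_{s,r}$, and put
\[
m=\int u_0\,dx,\qquad B(t)=t\int xu_0\,dx+\frac{t^2}{4}\|u_0\|_2^2.
\]
Then, with a constant $\kappa>0$ that depends only on $a$,
\begin{equation}\label{expansion}
u(x,t)=-\kappa\Big(mt\,\frac{\sgn(x)}{|x|^{3+a}}
+\frac{(3+a)B(t)}{|x|^{4+a}}\Big)\one_{\{|x|>1\}}+R(x,t),
\end{equation}
where $(1+|x|)^rR\in C(I:L^2(\R))$.
\end{theorem}

The two powers in \eqref{expansion} account for the two thresholds, and their
coefficients account for unique continuation.

\begin{theorem}\label{unique}
Assume \eqref{sr}, and let $u\in C(I:H^s(\R))$ be a solution.
\begin{enumerate}
\item[(i)] If $r=5/2+a$ and $u(t)\in Z_{s,r}$ at two different times, then
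$\int u(x,t)\,dx=0$ for all $t\in I$.
\item[(ii)] If $r=7/2+a$ and $u(t)\in Z_{s,r}$ at three different times, then
$u\equiv0$.
\item[(iii)] If $r=7/2+a$, $u(t)\in Z_{s,r}$ at two different times, and
$\int xu(x,t)\,dx=0$ at one of them, then $u\equiv0$.
\item[(iv)] Let $7/2+a\le r<9/2+a$, $0\ne u_0\in\dot Z_{s,r}$ and $t\in I$.
Then $u(t)\in\dot Z_{s,r}$ if and only if
\[
t=0\qquad\text{or}\qquad t=t^*=-\frac{4}{\|u_0\|_2^2}\int xu_0\,dx.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\hskip10pt
\begin{enumerate}
\item[a)] Theorem \ref{main} contains Theorem A, since
$\lceil r\rceil\ge\max\{r,1/2\}$. It also covers the ranges quoted from
\cite{FRR} and \cite{FLMPRR}. Parts (i)--(iv) of Theorem \ref{unique} contain
Theorems 1.2--1.5 of \cite{FLP}, where $(1-a)/2$ more derivatives are assumed.
For the last of these, take $r=4$ if $a<1/2$ and $r=9/2$ if $a\ge1/2$, and
choose $I$ to contain $t^*$. Our contribution is thus the proof, together with
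the explicit form \eqref{expansion}. The corresponding singularities of
$\widehat u$ at $\xi=0$ were already isolated in \cite{FLP}.

\item[b)] The proof separates the two effects of the dispersion. The part of
its kernel in $|x|\le1$ costs regularity, but it tolerates every polynomial
weight (Lemma \ref{near}). The part in $|x|>1$ restricts the weight, but it is
just an integrable function (Lemma \ref{far}). We never differentiate the
equation or commute it with $x$, and integer values of $r$ play no special
role.

\item[c)] Several ingredients are borrowed. Energy estimates with truncated
weights, and the use of the first moment for unique continuation, are as in
\cite{FoPo} and \cite{FLP}. Identity \eqref{kato} is a finite difference form
of Kato's smoothing identity \cite{Ka}. Related weighted estimates for the BO
and DGBO equations appear in \cite{KeMa} and \cite{KMR}. The second half of
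the proof of Lemma \ref{near} replaces the interpolation inequality of
\cite{NaPo} and \cite{FoPo} by two classical identities for the windowed
Fourier transform. Far-field expansions of the type \eqref{expansion} are
known for equations with fractional diffusion \cite{BrKa}.
\end{enumerate}
\end{remarks}

The two lemmas are proved in section 2. Theorems \ref{main} and \ref{tail} are
obtained in section 3, and Theorem \ref{unique} in section 4.

\section{Preliminary Estimates}

We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$,
$\ji x\jd=(1+x^2)^{1/2}$ and $L^2_r=L^2(\ji x\jd^{2r}dx)$. The norms of $L^p$
and $H^s$ are $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$, and
$H^\infty=\bigcap_sH^s$. For $h>0$ let
\[
\Delta_hf(x)=f(x+h)-f(x),\qquad A_hf(x)=2hf'(x)-f(x+h)+f(x-h).
\]

The symbol of $A_h$ is $2i(h\xi-\sin h\xi)$. Rescaling $h$ by $|\xi|$ we get,
for $0<q<2$ and $f\in H^\infty$,
\begin{equation}\label{rep}
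D^q\partial_xf=\kappa_q\int_0^\infty A_hf\,\frac{dh}{h^{2+q}},\qquad
\frac1{\kappa_q}=2\int_0^\infty\frac{h-\sin h}{h^{2+q}}\,dh\in(0,\infty),
\end{equation}
with absolute convergence in $L^2$. If $\varphi\in C_0^\infty(-1,1)$, this
reads
\begin{equation}\label{outside}
D^q\partial_x\varphi(x)
=\kappa_q\sgn(x)\int\frac{\varphi(y)}{|x-y|^{2+q}}\,dy
\qquad\text{for }|x|>2.
\end{equation}
Since $D^q\varphi$ is smooth, differentiation of \eqref{outside} gives
\begin{equation}\label{decay}
|D^q\partial_x^j\varphi(x)|\le c\,\ji x\jd^{-1-q-j},\qquad x\in\R,\quad j\ge1.
\end{equation}

Now put $L=D^{1+a}\partial_x$ and $\kappa=\kappa_{1+a}$. Cutting the integral
in \eqref{rep} at $h=1$, we find that $Lf=Sf+K*f$, where
\begin{equation}\label{split}
Sf=\kappa\int_0^1A_hf\,\frac{dh}{h^{3+a}}+\frac{2\kappa}{1+a}f',\qquad
K(x)=\kappa\,\frac{\sgn(x)}{|x|^{3+a}}\,\one_{\{|x|>1\}}.
\end{equation}
The operator $S$ is a Fourier multiplier, so it is defined on every $H^s$. It
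enlarges supports by at most one unit on each side.

We shall use the bounded weights
\[
\rho(x)=\frac{\ji x\jd}{\ji\epsilon x\jd},\qquad W=\rho^{2r},\qquad
0<\epsilon\le1.
\]
\emph{All constants $c$ below are independent of $\epsilon$.} The function
$\rho\ge1$ is nondecreasing in $|x|$, and it increases to $\ji x\jd$ as
$\epsilon\downarrow0$. Considering $|x|\le|y|$ and $|x|>|y|$ separately, we
see that
\begin{equation}\label{ratio}
\rho(x)\le\max\{1,\ji x\jd/\ji y\jd\}\,\rho(y).
\end{equation}
In particular $\rho(x)$ and $\rho(y)$ are comparable when $|x-y|\le3$. Since
$\epsilon/\ji\epsilon x\jd\le1/\ji x\jd$, the Leibniz rule gives
\begin{equation}\label{derW}
|W^{(j)}|\le c\,W/\ji x\jd\le c\,\rho^{2r-1}\le c\,W,\qquad j=1,2,3.
\end{equation}

The first lemma deals with $S$. It has no upper restriction on $r$.

\begin{lemma}\label{near}
Assume \eqref{sr}. Then for all real $f\in H^\infty$
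\[
\Big|\int Wf\,Sf\,dx\Big|\le c\,\big(\|\rho^rf\|_2^2+\|f\|_{s,2}^2\big).
\]
\end{lemma}

\begin{proof}
An integration by parts and a translation give
\[
\int Wf\,A_hf\,dx=-h\int W'f^2\,dx+\int\Delta_hW(x)\,f(x)f(x+h)\,dx.
\]
Inserting $2f(x)f(x+h)=f(x)^2+f(x+h)^2-(\Delta_hf(x))^2$, we obtain
\begin{equation}\label{kato}
2\int Wf\,A_hf\,dx=-\int(A_hW)f^2\,dx-\int(\Delta_hW)(\Delta_hf)^2\,dx.
\end{equation}
For $h\le1$, Taylor's formula and \eqref{derW} show that $|A_hW|\le ch^3W$ and
$|\Delta_hW|\le ch\rho^{2r-1}$. Also $2\int Wff'=-\int W'f^2$. As $a<1$, it
follows from \eqref{split} that
\[
\Big|\int Wf\,Sf\,dx\Big|\le c\,\|\rho^rf\|_2^2+c\,Q,\qquad
Q=\int_0^1\!\!\int\rho^{2r-1}(\Delta_hf)^2\,dx\,\frac{dh}{h^{2+a}}.
\]

To bound $Q$ we freeze the weight. Fix a real $\zeta\in C_0^\infty(-3,3)$
equal to $1$ on $[-2,2]$, and let $f_z(x)=\zeta(x-z)f(x)$ for $z\in\R$. If
$|x-z|\le1$ and $h\le1$, then $\Delta_hf(x)=\Delta_hf_z(x)$. Hence
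\[
\rho(x)^{2r-1}(\Delta_hf(x))^2\le c\int\rho(z)^{2r-1}(\Delta_hf_z(x))^2\,dz.
\]
Since $\int_0^\infty|e^{ih\xi}-1|^2h^{-2-a}dh=c|\xi|^{1+a}$, Plancherel's
theorem yields
\begin{equation}\label{Q}
\begin{split}
Q&\le c\iint\rho(z)^{2r-1}|\xi|^{1+a}\,|\widehat{f_z}(\xi)|^2\,d\xi\,dz\\
&\le c\iint\big(\rho(z)^{2r}+\ji\xi\jd^{2s}\big)
|\widehat{f_z}(\xi)|^2\,d\xi\,dz.
\end{split}
\end{equation}
The second inequality holds pointwise. It is clear where
$|\xi|^{1+a}\le\rho$. Elsewhere $1\le\rho<|\xi|^{1+a}$, so by \eqref{sr}
\[
\rho^{2r-1}|\xi|^{1+a}\le|\xi|^{(1+a)\max\{2r,1\}}\le\ji\xi\jd^{2s}.
\]

Finally,
$\widehat{f_z}(\xi)=\frac1{2\pi}\int e^{-iz\eta}\,\widehat\zeta(\eta)
\widehat f(\xi-\eta)\,d\eta$. Plancherel's theorem, used once in $\xi$ and
once in $z$, gives
\begin{align*}
\int|\widehat{f_z}(\xi)|^2\,d\xi&=2\pi\int\zeta(x-z)^2f(x)^2\,dx,\\
\int|\widehat{f_z}(\xi)|^2\,dz
&=\frac1{2\pi}\int|\widehat\zeta(\eta)|^2|\widehat f(\xi-\eta)|^2\,d\eta.
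\end{align*}
By the first identity, the term $\rho(z)^{2r}$ in \eqref{Q} contributes at
most $c\|\rho^rf\|_2^2$. By the second and the inequality
$\ji\xi\jd\le2\ji\eta\jd\ji\xi-\eta\jd$, the term $\ji\xi\jd^{2s}$ contributes
at most $c\|f\|_{s,2}^2$.
\end{proof}

The second lemma deals with $K$. It involves no derivatives of $f$.

\begin{lemma}\label{far}
Let $f\in L^2(\R)$.
\begin{enumerate}
\item[(i)] If $0<r<5/2+a$, then $\|\rho^r(K*f)\|_2\le c\,\|\rho^rf\|_2$.
\item[(ii)] If $0<r<9/2+a$, $x^2f\in L^1(\R)$ and $\int f\,dx=\int xf\,dx=0$,
then
\[
\|\rho^r(K*f)\|_2\le c\,\big(\|\rho^rf\|_2+\|x^2f\|_1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
E(x)=\one_{\{|x|>2\}}\int_{|y|<|x|/2}K(x-y)f(y)\,dy.
\]
If $|x|\le2$ or $|y|\ge|x|/2$, then $\rho(x)\le3\rho(y)$ by \eqref{ratio}.
Therefore $\rho^r|K*f-E|\le3^r|K|*|\rho^rf|$. By Young's inequality, the $L^2$
norm of this function is at most $c\|\rho^rf\|_2$. So only $\rho^rE$ has to be
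estimated.

(i) Choose $\sigma$ with $\max\{r,1/2\}<\sigma<5/2+a$. For $|y|<|x|/2$,
\eqref{ratio} gives $\rho(x)^r\le(\ji x\jd/\ji y\jd)^\sigma\rho(y)^r$. By the
Cauchy-Schwarz inequality,
\[
\rho(x)^r|E(x)|\le c\,\ji x\jd^{\sigma-3-a}
\int\ji y\jd^{-\sigma}\rho(y)^r|f(y)|\,dy
\le c\,\ji x\jd^{\sigma-3-a}\|\rho^rf\|_2,
\]
and $\ji x\jd^{\sigma-3-a}\in L^2$.

(ii) For $|x|>2$ the moment conditions allow us to write
\[
E(x)=\int\Big[K(x-y)\one_{\{|y|<|x|/2\}}-K(x)+yK'(x)\Big]f(y)\,dy.
\]
The bracket is at most $c\,y^2|x|^{-5-a}$ in absolute value. This follows from
Taylor's formula if $|y|<|x|/2$, and it holds for each term separately if
$|y|\ge|x|/2$. Thus $\rho^r|E|\le c\,\ji x\jd^{r-5-a}\|x^2f\|_1$, and
$\ji x\jd^{r-5-a}\in L^2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{tail}}

From now on constants may also depend on $I$ and on the given functions, but
not on $t\in I$ or on $\epsilon$. Both theorems come from the following energy
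estimate.

\begin{proposition}\label{energy}
Assume \eqref{sr}. Let $v\in C(I:H^s)$, $g\in C(I:H^\infty)$ and
$F\in C(I:L^2)$ be real and satisfy
\begin{equation}\label{eqv}
\partial_tv+Sv+\partial_x\big(\tfrac12v^2+gv\big)=F
\end{equation}
and
\begin{equation}\label{force}
\|\rho^rF(t)\|_2\le c\,\big(1+\|\rho^rv(t)\|_2\big).
\end{equation}
If $v(0)\in L^2_r$, then $v\in C(I:L^2_r)$.
\end{proposition}

\begin{proof}
Put $Y(t)=\|\rho^rv(t)\|_2^2$ and $N=\frac12v^2+gv$. Since $s>1/2$, the space
$H^s$ is an algebra contained in $L^\infty$. So $v$ is bounded and
$N\in C(I:H^s)$. In the duality between $H^{1/2}$ and $H^{-1/2}$ we have
\begin{equation}\label{nonlin}
(Wv,\partial_xN)=-\frac13\int W'v^3\,dx
+\frac12\int(W\partial_xg-W'g)\,v^2\,dx.
\end{equation}
Indeed, this is an integration by parts if $v\in H^\infty$, and both sides are
continuous in $v\in H^s$. By \eqref{derW}, the right side is at most $cY$ in
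absolute value.

Let $P=e^{\delta\partial_x^2}$ with $\delta>0$. Then $Pv\in C^1(I:H^\infty)$,
and for $t_1<t_2$ in $I$
\[
\|\rho^rPv\|_2^2\,\Big|_{t_1}^{t_2}
=2\int_{t_1}^{t_2}\!\!\int W\,Pv\,\big(PF-SPv-\partial_xPN\big)\,dx\,dt.
\]
We bound the term containing $S$ by Lemma \ref{near}, and then let
$\delta\to0$ with $\epsilon$ fixed. In this limit $Pv\to v$ and $PN\to N$ in
$C(I:H^s)$, and $PF\to F$ in $C(I:L^2)$. Using \eqref{force} and
\eqref{nonlin} we arrive at
\begin{equation}\label{gron}
|Y(t_2)-Y(t_1)|\le c\int_{t_1}^{t_2}\big(1+Y(t)\big)\,dt.
\end{equation}

As $Y(0)\le\|\ji x\jd^rv(0)\|_2^2$, Gronwall's lemma gives $Y\le c$ on $I$.
Then \eqref{gron} gives $|Y(t_2)-Y(t_1)|\le c|t_2-t_1|$. Let
$\epsilon\downarrow0$. By monotone convergence, $\|\ji x\jd^rv(t)\|_2^2$ is
bounded and Lipschitz on $I$. Being continuous in $L^2$ and bounded in
$L^2_r$, the curve $v$ is weakly continuous in the Hilbert space $L^2_r$.
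Since its norm is continuous, it is strongly continuous.
\end{proof}

\subsection{Case $r\in(0,5/2+a)$}
Apply Proposition \ref{energy} with $v=u$, $g=0$ and $F=-K*u$. Hypothesis
\eqref{force} follows from Lemma \ref{far} (i). This proves Theorem
\ref{main} (a).

\subsection{Case $r\in[5/2+a,9/2+a)$}
Let $u$ be as in Theorem \ref{tail}. The previous case, with the exponent
$(5+a)/2>5/2$, shows that $\ji x\jd^2u\in C(I:L^1)$. We claim that
\begin{equation}\label{laws}
\|u(t)\|_2=\|u_0\|_2,\qquad\int u(x,t)\,dx=m,\qquad\int xu(x,t)\,dx=B'(t).
\end{equation}
Here $s>2+a$, so $u\in C^1(I:L^2)$, and the first identity follows on
multiplying the equation by $u$ and integrating. For the other two, take the
value and the derivative at $\xi=0$ of
\[
\widehat u(\xi,t)=\widehat u_0(\xi)-i\xi\int_0^t
\Big(|\xi|^{1+a}\widehat u(\xi,t')+\tfrac12\widehat{u^2}(\xi,t')\Big)dt',
\]
where the integrand is continuous in $(\xi,t')$.

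To use Lemma \ref{far} (ii) we must remove these two moments. Fix a real even
$\varphi\in C_0^\infty(-1,1)$ with $\int\varphi\,dx=1$, and set
\[
\psi=m\varphi-B'(t)\varphi',\qquad
g=-\int_0^tL\psi\,dt'=-mt\,L\varphi+B(t)L\varphi',\qquad v=u-g.
\]
Then $g\in C^1(I:H^\infty)$ and $v(0)=u_0$. From
$\partial_tv+L(v-\psi)+Lg+u\partial_xu=0$ we see that $v$ solves \eqref{eqv}
with
\begin{equation}\label{F}
F=-K*(v-\psi)+S\psi-Lg-g\partial_xg\ \in\ C(I:L^2).
\end{equation}

Let us verify \eqref{force}. Note that $L^2\varphi=-D^{2a}\partial_x^4\varphi$.
So \eqref{decay}, with $q=1+a$ and with $q=2a$, gives
\[
|g|+|\partial_xg|\le c\,\ji x\jd^{-3-a},\qquad|Lg|\le c\,\ji x\jd^{-5-2a}.
\]
Moreover $S\psi$ is bounded and supported in $[-2,2]$. Hence the last three
terms of \eqref{F} are bounded in $L^2_r$.

For the first term, observe that $x^2(v-\psi)=x^2(u-\psi-g)$ is bounded in
$L^1$. The moments of order $0$ and $1$ of $u-\psi$ vanish by \eqref{laws}.
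Those of $g$ vanish because $\widehat g(\xi,t)=O(|\xi|^{2+a})$. Lemma
\ref{far} (ii) therefore gives
\[
\big\|\rho^r\big(K*(v-\psi)\big)\big\|_2\le c\,\big(1+\|\rho^rv\|_2\big).
\]
Thus \eqref{force} holds, and Proposition \ref{energy} shows that
$u-g\in C(I:L^2_r)$.

It remains to identify $g$ at infinity. Since $\int\varphi\,dy=1$ and
$\int y\varphi\,dy=0$, Taylor's formula in \eqref{outside} and in its
derivative yields
\[
L\varphi=K+O(|x|^{-5-a}),\qquad L\varphi'=K'+O(|x|^{-6-a}),\qquad|x|>2.
\]
Here $K'(x)=-\kappa(3+a)|x|^{-4-a}$. The errors do not depend on $t$, and they
belong to $L^2_r$ because $r<9/2+a$. This proves Theorem \ref{tail}.

If $m=0$ and $r<7/2+a$, the explicit term in \eqref{expansion} itself belongs
to $C(I:L^2_r)$, and $\int u(x,t)\,dx=0$ by \eqref{laws}. This proves Theorem
\ref{main} (b). \qed

\section{Proof of Theorem \ref{unique}}

In parts (i)--(iii) we translate time so that one of the given times is $0$.
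In (iii) we choose a time at which the first moment vanishes. Then
$u_0\in Z_{s,r}$ in all four parts, so Theorem \ref{tail} and \eqref{laws}
apply. In particular, $u(t)\in Z_{s,r}$ exactly when the explicit term in
\eqref{expansion} belongs to $L^2_r$.

If $mt\ne0$, the modulus of that term is comparable to $|x|^{-3-a}$ for large
$|x|$. It is then not in $L^2_r$, because $r\ge5/2+a$. So the existence of a
second time with $u(t)\in Z_{s,r}$ forces $m=0$. In view of \eqref{laws}, this
proves (i).

In the other three parts we now have $m=0$ and $r\ge7/2+a$. As
$|x|^{-4-a}\one_{\{|x|>1\}}\notin L^2_r$, it follows that
\[
u(t)\in Z_{s,r}\iff u(t)\in\dot Z_{s,r}\iff
t\Big(\int xu_0\,dx+\frac t4\|u_0\|_2^2\Big)=0.
\]
This is (iv). In (ii) the polynomial on the right has three zeros. In (iii) it
equals $t^2\|u_0\|_2^2/4$ and has a zero $t\ne0$. In both cases
$\|u_0\|_2=0$, and \eqref{laws} gives $u\equiv0$. \qed

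\begin{thebibliography}{99}

\bibitem{BrKa} L. Brandolese and G. Karch, \emph{Far field asymptotics of
solutions to convection equation with anomalous diffusion}, J. Evol. Equ.
\textbf{8} (2008), 307--326.

\bibitem{Cu} A. Cunha, \emph{On decay of the solutions for the dispersion
generalized Benjamin-Ono and Benjamin-Ono equations}, Adv. Differential
Equations \textbf{27} (2022), 781--822.

\bibitem{CuRi} A. Cunha and O. Ria\~no, \emph{The generalized fractional KdV
equation in weighted Sobolev spaces}, arXiv:2212.11160.

\bibitem{DaMcPo} L. Dawson, H. McGahagan and G. Ponce, \emph{On the decay
properties of solutions to a class of Schr\"odinger equations}, Proc. Amer.
Math. Soc. \textbf{136} (2008), 2081--2090.

\bibitem{FLMPRR} G. Fonseca, F. Linares, A. J. M\'endez, G. Ponce, O. Ria\~no
and G. Rodr\'iguez-Blanco, \emph{From decay to regularity: the dispersion
generalized Benjamin-Ono equation}, arXiv:2611.20341.

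\bibitem{FLP} G. Fonseca, F. Linares and G. Ponce, \emph{The IVP for the
dispersion generalized Benjamin-Ono equation in weighted Sobolev spaces}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 763--790;
arXiv:1110.5967.

\bibitem{FoPo} G. Fonseca and G. Ponce, \emph{The IVP for the Benjamin-Ono
equation in weighted Sobolev spaces}, J. Funct. Anal. \textbf{260} (2011),
436--459.

\bibitem{FRR} G. Fonseca, O. Ria\~no and G. Rodr\'iguez-Blanco, \emph{Decay and
regularity properties for the dispersion generalized Benjamin-Ono equation},
arXiv:2608.10767.

\bibitem{HIKK} S. Herr, A. D. Ionescu, C. E. Kenig and H. Koch, \emph{A
para-differential renormalization technique for nonlinear dispersive
equations}, Comm. Partial Differential Equations \textbf{35} (2010),
1827--1875.

\bibitem{Io1} R. J. Iorio, \emph{On the Cauchy problem for the Benjamin-Ono
equation}, Comm. Partial Differential Equations \textbf{11} (1986),
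1031--1081.

\bibitem{Io2} R. J. Iorio, \emph{Unique continuation principles for the
Benjamin-Ono equation}, Differential Integral Equations \textbf{16} (2003),
1281--1291.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized)
Korteweg-de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl.
Stud. \textbf{8} (1983), 93--128.

\bibitem{KeMa} C. E. Kenig and Y. Martel, \emph{Asymptotic stability of
solitons for the Benjamin-Ono equation}, Rev. Mat. Iberoam. \textbf{25}
(2009), 909--970.

\bibitem{KMR} C. E. Kenig, Y. Martel and L. Robbiano, \emph{Local
well-posedness and blow-up in the energy space for a class of $L^2$ critical
dispersion generalized Benjamin-Ono equations}, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire \textbf{28} (2011), 853--887.

\bibitem{MoVe} L. Molinet and S. Vento, \emph{Improvement of the energy method
for strongly nonresonant dispersive equations and applications}, Anal. PDE
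\textbf{8} (2015), 1455--1495.

\bibitem{NaPo} J. Nahas and G. Ponce, \emph{On the persistent properties of
solutions to semi-linear Schr\"odinger equation}, Comm. Partial Differential
Equations \textbf{34} (2009), 1208--1227.

\bibitem{Ri} O. Ria\~no, \emph{On persistence properties in weighted spaces for
solutions of the fractional Korteweg-de Vries equation}, arXiv:2011.05687.

\end{thebibliography}

\end{document}
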